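\documentclass[prd,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\def\d{\mathrm{d}}
\def\Li{\mathrm{Li}_2}

\begin{document}
\title{Constraining the $B\to K^*$ form factors with the vector--tensor correlator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the unitarity bounds on the $B\to K^*$ form factors by including the correlator of a vector current with a tensor current, which we obtain in closed form at order $\alpha_s$. The result is a parametrization, valid at all recoils, of the three combinations that control the tensor-to-vector form factor ratios. For the same inputs, their worst-case interpolation errors are smaller than with the separate vector and tensor bounds now in use. The gain is a factor $1.9$--$2.5$ if subthreshold cuts are neglected, and $1.4$--$1.7$ if they are kept, whatever their strength. One combination of $T_1$ and $V$ has no $B_s^*$ pole, and for it these factors rise to $7$--$13$ and $2.5$--$2.9$.
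\end{abstract}

\maketitle

\section{Introduction}

The decay $B\to K^*\mu^+\mu^-$ proceeds through a loop-induced $b\to s$ transition, and its angular distribution is among the most closely examined tests of the Standard Model. Each helicity amplitude contains one vector and one tensor form factor. Their ratio sets the weight of the Wilson coefficient $C_7$ relative to $C_9$ and $C_{10}$, so its dependence on the momentum transfer $q^2$ must be under control.

Ahmady, Campbell, Lord and Sandapen \cite{ACLS} computed the seven form factors from light-cone sum rules with holographic distribution amplitudes. They joined these to lattice data \cite{HLMW} using the form $F(0)/(1-aq^2/m_B^2+bq^4/m_B^4)$. This form carries no error estimate, and their combined fits for $V$, $T_1$ and $A_2$ have $a^2<4b$ and hence complex poles. The sum rules have since been refined \cite{BSZ,LCSR}, and such fits have given way to parametrizations bounded by unitarity \cite{BGL,DM,BFW,GRvDV}. The most recent analyses are those of Ciuchini et al.~\cite{Ciuchini}, who neglect the cuts below the $BK^*$ threshold, and of Gubernari \cite{Gubernari}, who includes them by the method of Ref.~\cite{GG}. Simula and Vittorio \cite{SV} have proposed bounding the subthreshold region separately.

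These bounds all come from the correlator of a current with itself. They therefore allow the vector and tensor form factors to vary independently between the input points. Heavy-quark symmetry and the equations of motion suggest that the two are closely tied \cite{IW,EOM,BSZ}, but do not bound the deviation. Here we derive such a bound from the off-diagonal correlator. Positivity of correlator matrices is a standard tool in lattice QCD \cite{Abbott}. For $b\to c$ decays, diagonal bounds have been combined with a heavy-quark expansion of the form factors \cite{CLN}, which we do not need. We know of no earlier use of the vector--tensor correlator in a unitarity bound.

Our assumptions are those of the analyses above. The $K^*$ is treated as stable (see Ref.~\cite{DKV} for width effects), the form factors are analytic and polynomially bounded apart from their poles and cut, and the correlators at $q^2=0$ are given by the operator product expansion (OPE).

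\section{Form factors}

We write $t=q^2$, $m_\pm=m_B\pm m_{K^*}$, $t_\pm=m_\pm^2$ and $\lambda=(t-t_+)(t-t_-)$. The currents in the $J^P=1^-$ and $1^+$ channels are
\begin{align}
1^-:\quad &J_1^\mu=\bar s\gamma^\mu b, & J_2^\mu&=-i\,\bar s\sigma^{\mu\nu}q_\nu b,\nonumber\\
1^+:\quad &\tilde J_1^\mu=\bar s\gamma^\mu\gamma_5 b, & \tilde J_2^\mu&=i\,\bar s\sigma^{\mu\nu}q_\nu\gamma_5 b .
\end{align}
The second line follows from the first by $\bar s\to-\bar s\gamma_5$. In the conventions of Ref.~\cite{Gubernari}, with $q=p-k$, the matrix elements $\langle K^*(k,\eta)|\cdots|\bar B(p)\rangle$ are
\begin{align}
\langle J_1^\mu\rangle&=2\epsilon^{\mu\nu\rho\sigma}\eta^*_\nu p_\rho k_\sigma\frac{V}{m_+},\qquad
\langle J_2^\mu\rangle=2\epsilon^{\mu\nu\rho\sigma}\eta^*_\nu p_\rho k_\sigma T_1,\nonumber\\
\langle\tilde J_1^\mu\rangle&=i\Big[\eta^{*\mu}m_+A_1-(p+k)^\mu(\eta^*\!\cdot q)\frac{A_2}{m_+}\Big]+\dots,\nonumber\\
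\langle\tilde J_2^\mu\rangle&=i\Big[\eta^{*\mu}m_+m_-T_2-(p+k)^\mu(\eta^*\!\cdot q)\Big(T_2+\frac{t\,T_3}{m_+m_-}\Big)\Big]+\dots
\end{align}
The dots are terms along $q^\mu$. They contain the seventh form factor $A_0$, which has no tensor partner. As usual, we trade $A_2$ and $T_3$ for
\begin{equation}
A_{12}=\frac{m_+^2(m_+m_--t)A_1-\lambda A_2}{16m_Bm_{K^*}^2m_+},\qquad
T_{23}=\frac{m_+m_-(m_B^2+3m_{K^*}^2-t)T_2-\lambda T_3}{8m_Bm_{K^*}^2m_-},
\end{equation}
and we group the six form factors into two-component vectors:
\begin{equation}
F_\perp=\Big(\frac{V}{m_+},\,T_1\Big),\qquad
F_\parallel=\Big(\frac{A_1}{m_-},\,T_2\Big),\qquad
F_0=\Big(A_{12},\,\frac{t\,T_{23}}{2m_+}\Big).
\end{equation}
Up to phases common to both components, the transversity amplitudes are $\sqrt{2\lambda}\,F_\perp$, $\sqrt2\,m_+m_-F_\parallel$ and $8m_Bm_{K^*}F_0/\sqrt t$.

In each channel the spin-one spectral density is the $2\times2$ matrix
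\begin{equation}
\rho_{ij}(t)=\frac{1}{6\pi}\Big(\frac{q_\mu q_\nu}{t}-g_{\mu\nu}\Big)\sum_H(2\pi)^4\delta^4(q-p_H)\,
\langle0|J_i^\mu|H\rangle\langle0|J_j^\nu|H\rangle^* .
\end{equation}
It is real by time-reversal invariance and vanishes below $M^2\equiv m_{B_s^*}^2$. Its moments
\begin{equation}
X^{(n)}_{ij}=\int\d t\;t^{-n}\rho_{ij}(t)
\end{equation}
are Taylor coefficients of the correlators at $q^2=0$.

Every state $H$ adds a positive semidefinite matrix to $\rho$. Keeping only the two $BK^*$ charge states, with phase space $\sqrt\lambda/(8\pi t)$, we have for $t>t_+$
\begin{equation}
\rho^{1^-}\succeq w_\perp F_\perp F_\perp^\dagger,\qquad
\rho^{1^+}\succeq w_\parallel F_\parallel F_\parallel^\dagger+w_0F_0F_0^\dagger,
\label{pos}
\end{equation}
where
\begin{equation}
w_\perp=\frac{|\lambda|^{3/2}}{12\pi^2t},\qquad
w_\parallel=\frac{t_+t_-|\lambda|^{1/2}}{12\pi^2t},\qquad
w_0=\frac{8m_B^2m_{K^*}^2|\lambda|^{1/2}}{3\pi^2t^2}.
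\end{equation}
The diagonal entries of Eq.~\eqref{pos} give the known bounds,
\begin{equation}
\int_{t_+}^\infty\frac{\d t}{t^3}\sum_\alpha w_\alpha|F_{\alpha,1}|^2\le\hat X_{11}^{(3)},\qquad
\int_{t_+}^\infty\frac{\d t}{t^4}\sum_\alpha w_\alpha|F_{\alpha,2}|^2\le\hat X_{22}^{(4)} .
\label{old}
\end{equation}
The sums run over the pairs in one channel, and the hat means that the $B_s^*$ contribution has been subtracted in the $1^-$ channel.

To use the off-diagonal entry, we define for real $\kappa$
\begin{equation}
D_\perp=T_1-\frac{\kappa V}{m_+},\qquad
D_\parallel=T_2-\frac{\kappa A_1}{m_-},\qquad
D_0=A_{12}-\frac{\kappa T_{23}}{2m_+}.
\end{equation}
For $\kappa$ near the $b$-quark mass, these are small and measure the violation of the symmetry relations \cite{IW}. They fix the form factor ratios, for instance through $T_1/V=\kappa/m_++D_\perp/V$.

Contract Eq.~\eqref{pos} on both sides with $(-\kappa,1)$ and integrate with $t^{-4}$. For $D_0$, use $(1,-\kappa/t)$ and $t^{-3}$. The contracted $\rho$ is non-negative at every $t$, so its integral may be extended over the whole spectrum. This gives the new bounds
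\begin{align}
\int_{t_+}^\infty\frac{\d t}{t^4}\,w_{\perp,\parallel}|D_{\perp,\parallel}|^2&\le
\chi_{\perp,\parallel}\equiv X_{22}^{(4)}-2\kappa X_{12}^{(4)}+\kappa^2X_{11}^{(4)},\nonumber\\
\int_{t_+}^\infty\frac{\d t}{t^3}\,w_0|D_0|^2&\le
\chi_0\equiv X_{11}^{(3)}-2\kappa X_{12}^{(4)}+\kappa^2X_{22}^{(5)}.
\label{new}
\end{align}
They hold for every $\kappa$, in addition to Eq.~\eqref{old}.

One value of $\kappa$ is special. The residue of $F_\perp$ at $t=M^2$ is the $B_s^*BK^*$ coupling times the vector $(Mf,M^2f^T)$, where $\langle0|J_1^\mu|B_s^*\rangle=Mf\eta^\mu$ and $\langle0|J_2^\mu|B_s^*\rangle=M^2f^T\eta^\mu$. Hence $D_\perp$ has no $B_s^*$ pole at
\begin{equation}
\kappa=\kappa_*\equiv Mf^T/f .
\end{equation}

We now turn Eq.~\eqref{new} into a parametrization by the usual steps \cite{BGL,GG}. Let the cut start at $t_c\le t_+$, and put
\begin{equation}
h=\sqrt{t_c-t},\quad N=h+\sqrt{t_c},\quad z=\frac{h-\sqrt{t_c}}{N},\quad
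\Lambda=\sqrt{t_+-t}\,\big(h+h(t_-)\big).
\end{equation}
On the cut, $|N|^2=t$ and $|\Lambda|^2=|\lambda|$. The weights in Eq.~\eqref{new} are therefore $|W_\alpha|^2$, with the outer functions
\begin{equation}
W_\perp^2=\frac{\Lambda^3}{12\pi^2N^{10}},\qquad
W_\parallel^2=\frac{t_+t_-\Lambda}{12\pi^2N^{10}},\qquad
W_0^2=\frac{8m_B^2m_{K^*}^2\Lambda}{3\pi^2N^{10}} .
\end{equation}
Let $P$ be the product of $(h-h(m_R^2))/(h+h(m_R^2))$ over the poles of $D_\alpha$ below $t_c$. Let $\Delta_\alpha$ be an upper bound on $\int_{t_c}^{t_+}\d t\,|W_\alpha D_\alpha|^2$, which vanishes if $t_c=t_+$. Since $|\d t/\d z|=|hN^2|/\sqrt{t_c}$, Parseval's identity gives
\begin{equation}
D_\alpha(t)=\frac{1}{P\,\phi_\alpha}\sum_{n=0}^\infty d_{\alpha,n}z^n,\qquad
\phi_\alpha=W_\alpha N\Big(\frac{\pi h}{\sqrt{t_c}}\Big)^{1/2},\qquad
\sum_n d_{\alpha,n}^2\le\chi_\alpha+\Delta_\alpha .
\label{param}
\end{equation}

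Suppose that the form factors are known at points $t_1,\dots,t_L\le t_-$. We drop the index $\alpha$ and follow Ref.~\cite{DM}. Put $\psi=P\phi D$, $\psi_i=\psi(z_i)$ and $C_{ij}=1/(1-z_iz_j)$. The interpolant of least norm is
\begin{equation}
\psi_{\rm int}(z)=\sum_{ij}\frac{\psi_i\,(C^{-1})_{ij}}{1-z_jz},\qquad
\|\psi_{\rm int}\|^2=\sum_{ij}\psi_i(C^{-1})_{ij}\psi_j .
\label{int}
\end{equation}
The remainder $\psi-\psi_{\rm int}$ is orthogonal to $\psi_{\rm int}$. It is divisible by $Z=\prod_i(h-h(t_i))/(h+h(t_i))$, which has unit modulus on the cut. We apply the Cauchy--Schwarz inequality to the power series of the quotient and use $\phi^2(1-z^2)=4\pi h^2W^2$ to find
\begin{equation}
\Big|D-\frac{\psi_{\rm int}}{P\phi}\Big|\le\frac{E}{|P|}\sqrt{\chi+\Delta-\|\psi_{\rm int}\|^2},\qquad
E(t)=\frac{|Z|}{2\sqrt\pi\,hW}.
\label{band}
\end{equation}
Equality at $z$ holds for a remainder proportional to $Z(z')/(1-zz')$.

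When $t_c<t_+$, it is better to keep the two parts of the cut separate, as proposed in Ref.~\cite{SV}. Multiply the weight on $(t_c,t_+)$ by a constant $g>0$. Then $\Delta\to g\Delta$ and $W^2\to g^{\theta}W^2$, where
\begin{equation}
\theta(t)=\frac2\pi\arctan\frac{\sqrt{t_+-t_c}}{h}
\end{equation}
has real part $1$ on $(t_c,t_+)$ and $0$ above $t_+$. The quantity $(\chi+g\Delta)g^{-\theta}$ is smallest at $g\Delta/(\chi+g\Delta)=\theta$. Thus, whatever the inputs, $D(t)$ lies in an interval of half-width
\begin{equation}
\delta D=\frac{E}{|P|}\Big(\frac{\Delta}{\theta}\Big)^{\theta/2}\Big(\frac{\chi}{1-\theta}\Big)^{(1-\theta)/2}.
\label{width}
\end{equation}
For $t_c=t_+$ this is $E\sqrt\chi/|P|$. No smaller value follows from the two integral bounds alone. Indeed, for vanishing inputs the squared modulus of the extremal remainder is proportional to the Poisson kernel. It puts a fraction $\theta$ of the squared norm below $t_+$, and so saturates both bounds. We call $\delta D$ the worst-case error. To evaluate it we need five moments, to which we now turn.

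\section{The vector--tensor correlator}

The diagonal correlators are known at order $\alpha_s$ \cite{BGL,Gelhausen,Generet}. We derive all three entries together, so that the diagonal ones test the method. Let $m$ be the $b$-quark pole mass, $x=m^2/t$ and $a_s=\alpha_s/\pi$. The tensor current is renormalized in the $\overline{\rm MS}$ scheme at $\mu=m$.

Consider a free $b\bar s$ pair with antiquark momentum $k_s$, and a polarization vector $e$ orthogonal to $q$. The Dirac equation gives $e\cdot J_2=(m+m_s)\,e\cdot J_1+2(e\cdot k_s)\,\bar sb$. Summing over spins, we obtain in the $1^-$ channel
\begin{equation}
\rho^{\rm LO}=\frac{[t-(m+m_s)^2]^{1/2}[t-(m-m_s)^2]^{3/2}}{8\pi^2t}
\begin{pmatrix}2+(m+m_s)^2/t&3(m+m_s)\\3(m+m_s)&t+2(m+m_s)^2\end{pmatrix}.
\label{LO}
\end{equation}
The strange condensate adds the known term $-m\langle\bar ss\rangle\delta(t-m^2)$ to $\rho_{11}$ \cite{Gelhausen}. In this term $k_s=0$, so that $J_2=mJ_1$, and the additions to $\rho_{12}$ and $\rho_{22}$ are $m$ and $m^2$ times as large. In the $1^+$ channel, $m_s$ and $\langle\bar ss\rangle$ change sign.

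For the $\alpha_s$ correction we set $m_s=0$ and use crossing from $b\to s\ell^+\ell^-$. For massless leptons, the dilepton spectrum contains the same currents with the same spin-one projection. With $s=t/m^2<1$, it is proportional to \cite{BM,AAGW}
\begin{equation}
(1-s)^2\Big[(1+2s)C_9^2(1+2a_s\omega_9)+12C_7C_9(1+2a_s\omega_{79})+4\Big(1+\frac2s\Big)C_7^2(1+2a_s\omega_7)\Big],
\end{equation}
where, at $\mu=m$,
\begin{align}
\omega_9&=\omega_0-\frac{5+4s}{3(1+2s)}\ln(1-s)-\frac{2s(1+s)(1-2s)}{3(1-s)^2(1+2s)}\ln s+\frac{5+9s-6s^2}{6(1-s)(1+2s)},\nonumber\\
\omega_{79}&=\omega_0-\frac{2+7s}{9s}\ln(1-s)-\frac{2s(3-2s)}{9(1-s)^2}\ln s+\frac{5-9s}{18(1-s)},\nonumber\\
\omega_7&=\omega_0-\frac{8+s}{3(2+s)}\ln(1-s)-\frac{2s(2-2s-s^2)}{3(1-s)^2(2+s)}\ln s-\frac{16-11s-17s^2}{18(1-s)(2+s)},\nonumber\\
\omega_0&=\frac43\Li(1-s)+\frac23\ln s\ln(1-s)-\frac{4\pi^2}{9}.
\end{align}
We have rewritten $\omega_0$ with Euler's reflection formula, so that all non-analyticity at $s=1$ is in $\ln(1-s)$. The operator multiplying $C_7$ includes the running mass $m(1-4a_s/3)$. Removing it adds $4/3$ to $2\omega$ for each tensor current.

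The real and virtual corrections continue differently to $s>1$.

For real emission, put $\zeta=m-\sqrt t$ and write the light-quark and gluon momenta as $\zeta n_1$ and $\zeta n_2$, with $n_{1,2}$ on the forward light cone. Then $\zeta>0$ is the decay and $\zeta<0$ is the crossed process. In $d$ dimensions, the phase space of the latter at fixed $q$ is $x^{(d-2)/2}$ times that at fixed $b$-quark momentum $p_b$. This factor also multiplies the lowest order and cancels in the relative correction. For either sign of $\zeta$, the constraint $q^2=t$ reads
\begin{equation}
2p_b\cdot(n_1+n_2)-\zeta(n_1+n_2)^2=2m-\zeta .
\end{equation}
It fixes the overall scale of $n_{1,2}$ analytically in $\zeta$ near $\zeta=0$. The two propagator denominators are $\zeta\,p_b\cdot n_2$ and $\zeta^2n_1\cdot n_2$, so $\zeta$ factors out of them. The relative real correction is therefore $|\zeta|^{d-4}$ times a single function analytic at $\zeta=0$. It continues by $\ln(1-s)\to\ln(s-1)$.

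The one-loop vertex is a quadratic polynomial in $\ell=\ln(1-s-i0)$, with real coefficients analytic at $s=1$. For every Dirac structure, its quadratic term is the Sudakov logarithm $-\frac12C_Fa_s\ell^2$ times the tree vertex \cite{BFPS}. For $s>1$ we have ${\rm Re}\,\ell=\ln(s-1)$ and ${\rm Re}\,\ell^2=\ln^2(s-1)-\pi^2$. The virtual correction thus follows the same rule, with an extra $C_F\pi^2a_s=4\pi^2a_s/3$ in the relative correction.

This fixes $\rho$ just above threshold. Since there is no further threshold at this order, it fixes $\rho$ for all $s>1$. We put $s=1/x$ and use $\Li(1-1/x)=\Li(x)+\ln x\ln(1-x)-\frac12\ln^2x-\pi^2/6$. Writing $8\pi^2(\rho_{11},\rho_{12},\rho_{22})=(t\,r_{11},\,mt\,r_{12},\,t^2r_{22})$, we find
\begin{align}
r_{ij}&=(1-x)^2p_0\,[1+a_sK(x)]+a_s\Big[-\frac23(1-x)^2p_1\ln(1-x)+\frac23p_2\ln x+(1-x)p_3\Big],\nonumber\\
K(x)&=\frac83\Li(x)+\frac43\ln x\ln(1-x),
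\label{NLO}
\end{align}
with the polynomials of Table~\ref{tab:poly}.

\begin{table}[h]
\[
\begin{array}{|c|c|c|c|c|}\hline
ij&p_0&p_1&p_2&p_3\\\hline
11&2+x&4+5x&-5x-4x^2+5x^3&(6-9x-5x^2)/3\\\hline
12&3&7+2x&3-6x+3x^2+2x^3&(21-17x)/3\\\hline
22&1+2x&1+8x&-1+2x-11x^2+8x^3&(7+13x-32x^2)/9\\\hline
\end{array}
\]
\caption{The polynomials in Eq.~\eqref{NLO}.}
\label{tab:poly}
\end{table}

Eq.~\eqref{NLO} passes four checks.
\begin{enumerate}
\item The entry $r_{11}$ is the known vector spectral density \cite{Gelhausen}.
\item As $x\to0$, $r_{22}\to1+a_s(\frac79-\frac23\ln x)$, the massless tensor result \cite{BB}.
\item As $x\to0$, the relative logarithm in $r_{12}$ is $\frac23a_s\ln x$. This is the sum of $a_s\ln x$ from the running mass and $-\frac13a_s\ln x$ from one tensor current.
\item For $y=1-x\to0$, the coefficient of $a_s$ in all three relative corrections is
\[
K-\Big(2-\frac{4y}9\Big)\ln y+3-\frac{40y}{27}+O(y^2\ln y).
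\]
The determinant of $\rho$ therefore keeps its relative suppression by $y^2$, as heavy-quark spin symmetry requires.
\end{enumerate}

The moments follow from $\int_0^1x^{j-1}\ln x\,\d x=-1/j^2$ and
\begin{equation}
\int_0^1x^{j-1}\ln(1-x)\,\d x=-\frac{H_j}{j},\qquad
\int_0^1x^{j-1}K\,\d x=\frac43\Big[\frac{\pi^2/6+H^{(2)}_j}{j}-\frac{H_j}{j^2}\Big],
\end{equation}
where $H_j=\sum_{l\le j}1/l$ and $H_j^{(2)}=\sum_{l\le j}1/l^2$. For the mixed moment, the four terms of Eq.~\eqref{NLO} give
\begin{equation}
8\pi^2m^3X_{12}^{(4)}=\int_0^1x\,r_{12}\,\d x
=\frac14+a_s\Big(\frac{\pi^2}{18}-\frac7{72}+\frac{157}{600}-\frac{421}{1800}+\frac{25}{36}\Big)
=\frac14+a_s\Big(\frac{\pi^2}{18}+\frac58\Big).
\end{equation}
The corresponding rational terms for $X_{11}^{(3)}$, $X_{11}^{(4)}$, $X_{22}^{(4)}$ and $X_{22}^{(5)}$ are $\frac{25}{24}$, $\frac59$, $\frac{13}{12}$ and $\frac{19}{40}$.

Finally we pass to the $\overline{\rm MS}$ mass through $m=\bar m(1+4a_s/3)$. We add the term of Eq.~\eqref{LO} linear in $u=m_s/m_b$, and the condensate $c=-8\pi^2\langle\bar ss\rangle/\bar m^3$. Table~\ref{tab:mom} lists the dimensionless moments $I^{(n)}_{ij}=8\pi^2\bar m^{2n-i-j-2}X^{(n)}_{ij}$.

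\begin{table}[h]
\[
\begin{array}{|c|l|c|c|}\hline
&\text{OPE}&1^-&1^+\\\hline
I_{11}^{(3)}&\frac34[1+a_s(\frac{2\pi^2}9-\frac{23}{18})]\pm(u+c)&0.844&0.754\\\hline
I_{11}^{(4)}&\frac15[1+a_s(\frac{2\pi^2}9-\frac{23}{9})]\pm(\frac u2+c)&0.230&0.159\\\hline
I_{12}^{(4)}&\frac14[1+a_s(\frac{2\pi^2}9-\frac32)]\pm(\frac{3u}4+c)&0.303&0.222\\\hline
I_{22}^{(4)}&\frac12[1+a_s(\frac{2\pi^2}9-\frac12)]\pm(u+c)&0.606&0.516\\\hline
I_{22}^{(5)}&\frac3{20}[1+a_s(\frac{2\pi^2}9-\frac{13}6)]\pm(\frac u2+c)&0.186&0.115\\\hline
\end{array}
\]
\caption{The moments, with the upper sign for $1^-$. The numbers use $\bar m=4.18$ GeV, $\alpha_s=0.225$, $u=0.0186$ and $\langle\bar ss\rangle=-(0.29~{\rm GeV})^3$, so that $c=0.0264$.}
\label{tab:mom}
\end{table}

\section{Results}

All numbers below are direct evaluations of the formulas above. We use $m_B=5.280$ GeV, $m_{K^*}=0.896$ GeV, $M=5.415$ GeV and $f=0.223$ GeV, and take $\kappa=1.2\,\bar m\simeq5.0$ GeV as a reference value. In units of $1/(8\pi^2\bar m^2)$,
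\begin{equation}
\chi_\perp=0.211,\qquad\chi_\parallel=0.212,\qquad\chi_0=0.386 .
\label{chinum}
\end{equation}
The cancellation in Eq.~\eqref{new} does not destabilize the OPE. The $\alpha_s$ terms raise $\chi_{\perp,\parallel}$ by $12\%$ and $\chi_0$ by $5\%$. The condensate enters as $c(1-\kappa/\bar m)^2$, and both it and the $m_s$ term are below $1\%$. We have not included $\alpha_s^2$ terms or the gluon and mixed condensates.

In the same units, $(\hat X_{11}^{(3)},\hat X_{22}^{(4)})$ is $(0.764,0.537)$ for $1^-$, where we subtract the pole with $f^T=\kappa f/M$. For $1^+$ it is $(0.754,0.516)$. Our diagonal moments are somewhat smaller than those used in Ref.~\cite{GRvDV}, which favors the old bounds in the comparison that follows.

We consider two treatments of the cut:
\begin{itemize}
\item Case A: $t_c=t_+$, as in Ref.~\cite{Ciuchini}.
\item Case B: $t_c=(m_{B_s}+m_\pi)^2=(5.502~{\rm GeV})^2$, as in Ref.~\cite{GG}.
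\end{itemize}
Case B needs an estimate of the subthreshold integrals \cite{GG,Gubernari}. We suppose that the integrands of Eq.~\eqref{old}, integrated over $(t_c,t_+)$, give at most $\varepsilon$ times the right-hand sides. The value of $\varepsilon>0$ is left arbitrary.

The new bounds need no further assumption. Let $(Y_1,Y_2)=(\hat X_{22}^{(4)},\hat X_{11}^{(3)})$ for $D_{\perp,\parallel}$, with the two interchanged for $D_0$. Since $t\ge t_c$ on the cut, the triangle inequality allows us to take
\begin{equation}
\Delta=\varepsilon S^2,\qquad S=\sqrt{Y_1}+\kappa\sqrt{Y_2/t_c}\,.
\label{Delta}
\end{equation}

Under the old bounds, the two form factors in $D$ are independent. Their outer functions are $W$ and $WN$, because their weights differ by a factor $t$. We apply Eq.~\eqref{width} to each and add the errors:
\begin{equation}
\delta D_{\rm old}=\frac{E\,Q}{|P_{\rm old}|}\Big(\sqrt{Y_1}+\frac{\kappa\sqrt{Y_2}}{N}\Big),\qquad
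Q^2=\Big(\frac\varepsilon\theta\Big)^{\theta}(1-\theta)^{\theta-1}.
\label{oldwidth}
\end{equation}
Here $P_{\rm old}$ contains all the poles of the channel. This error is attained by giving the two extremal remainders opposite signs, so the old bounds cannot do better. On the other hand, Eqs.~\eqref{width} and \eqref{Delta} give $\delta D_{\rm new}=EQS^\theta\chi^{(1-\theta)/2}/|P|$. The new bounds therefore reduce the worst-case error by at least the factor
\begin{equation}
G(t)=\Big|\frac{P}{P_{\rm old}}\Big|\;\frac{\sqrt{Y_1}+\kappa\sqrt{Y_2}/N}{S^{\theta}\,\chi^{(1-\theta)/2}} .
\label{gain}
\end{equation}
This is our main result. It does not depend on the number or position of the input points, nor on $\varepsilon$. It is also unchanged if the subthreshold weights are multiplied by a common function, for example to suppress the narrow $B_{s1}$ states. The prefactor is $1$, except for $D_\perp$ at $\kappa=\kappa_*$, where it is $(h+h(M^2))/(h-h(M^2))$.

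Table~\ref{tab:gain} gives the values. Varying $\kappa$ from $4.5$ to $6$ GeV changes those of case A by about $10\%$ at most. In case B we have compared with the old bounds in their stronger, split form \cite{SV}. Relative to the single summed bound of Ref.~\cite{GG}, there is a further factor $\sqrt{1+\varepsilon}/Q\ge1$.

\begin{table}[h]
\[
\begin{array}{|l|c|c|c|c|}\hline
&\text{A},\ t=0&\text{A},\ t=t_-&\text{B},\ t=0&\text{B},\ t=t_-\\\hline
N\ (\text{GeV})&12.35&10.53&11.00&8.83\\\hline
\theta&0&0&0.300&0.446\\\hline\hline
G\text{ for }D_\perp&2.4&2.5&1.7&1.6\\\hline
G\text{ for }D_\perp,\ \kappa=\kappa_*&6.8&13&2.5&2.9\\\hline
G\text{ for }D_\parallel&2.3&2.5&1.7&1.5\\\hline
G\text{ for }D_0&1.9&1.9&1.5&1.4\\\hline
\end{array}
\]
\caption{The factor by which the worst-case error is reduced, at the two ends of the physical range. The row $\kappa=\kappa_*$ also uses the cancellation of the pole, with $\kappa_*$ set to the reference value. In a fit, $\kappa_*$ should be varied within the error on $f^T/f$.}
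\label{tab:gain}
\end{table}

To see the absolute size of the effect, take case A with $\kappa=\kappa_*$, and suppose that $T_1$ and $V$ are known only at $t=0$ and $t=t_-$. At $t=6~{\rm GeV}^2$ we have $E=1.66$ GeV and $P_{\rm old}=0.312$, so that
\begin{equation}
\delta D_{\perp,\rm old}=0.16,\qquad\delta D_{\perp,\rm new}=0.021 .
\end{equation}
Since $T_1\simeq0.39$ there \cite{ACLS}, the resulting error on $T_1/V$ falls from about $40\%$ to $5\%$. A third input at $14.3~{\rm GeV}^2$ lowers these figures to $3\%$ and $0.4\%$.

The new bound also excludes shapes that pass the old ones easily. At $t=(0,\,12~{\rm GeV}^2,\,t_-)$, the combined fit of Ref.~\cite{ACLS} has the central values $T_1=(0.255,\,0.633,\,1.316)$ and $V=(0.277,\,0.714,\,1.629)$. In case A, Eq.~\eqref{int} shows that these use less than $3\%$ of either bound in Eq.~\eqref{old}. By Eq.~\eqref{band}, the old band for such inputs is thus within $2\%$ of its worst-case width. The same values need $\|\psi_{\rm int}\|^2=1.7\,\chi_\perp$ if $\kappa_*=5.0$ GeV. They violate Eq.~\eqref{param} for every $\kappa_*$ from $4.8$ to $6.3$ GeV, a range that covers the value $5.7(6)$ GeV implied by the decay constants quoted in Ref.~\cite{GRvDV}.

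Finally, some individual form factors improve as well, which we show in case A. Replace $\kappa$ by $\kappa+\beta h(t)$, with $\beta$ real, in the derivation of Eq.~\eqref{new}. Because $h$ is imaginary on the cut and $\rho$ is real, the only change in $\chi_{\perp,\parallel}$ comes from an extra term $\beta^2(t-t_c)\rho_{11}$. This is at most $\beta^2(t-M^2)\rho_{11}$, which is non-negative over the whole spectrum. At the point of interest we choose $\beta=-\kappa/h$, so that the combination equals the tensor form factor there. Minimizing over $\kappa$ then replaces $\hat X_{22}^{(4)}$ in its error by
\begin{equation}
X_{22}^{(4)}-\frac{\big(X_{12}^{(4)}\big)^2}{X_{11}^{(4)}+\big(X_{11}^{(3)}-M^2X_{11}^{(4)}\big)/h^2}.
\end{equation}
The same argument applies to $A_{12}$, with $X_{22}^{(4)}\leftrightarrow X_{11}^{(3)}$ and $X_{11}^{(4)}\to X_{22}^{(5)}$. At $t=6~{\rm GeV}^2$, the worst-case errors on $T_2$ and $A_{12}$ both fall by a factor $1.14$. For $T_1$ it is better to write $T_1=D_\perp+\kappa_*V/m_+$ and add the two errors, which gives a factor $1.4$.

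\section{Conclusions}

We have derived unitarity bounds that tie each tensor $B\to K^*$ form factor to its vector partner, and have computed the required correlator at order $\alpha_s$. The parametrization of Eq.~\eqref{param} covers the whole physical range and can be added to existing analyses as three quadratic constraints. For any set of input points, it reduces the worst-case error on the combinations that control the tensor-to-vector ratios by the factors in Table~\ref{tab:gain}. These factors are measured against the diagonal bounds with the minimal number of subtractions at $q^2=0$. They apply pair by pair, before the kinematic relations at $t=0$ and $t=t_-$ are imposed; those relations add nothing when both points are inputs.

The gain concerns the $q^2$ dependence of the form factors. We have not refitted the lattice and sum-rule inputs, whose own errors must still be propagated, and we claim no gain for $V$, $A_0$, $A_1$ or $T_{23}$ taken alone. The moments in Table~\ref{tab:mom} depend only on the currents, so they also apply to $B\to K$, $B_s\to\phi$ and $\Lambda_b\to\Lambda$.

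\end{document}
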